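\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ct}{\tilde{c}}

\title{$f(R)$ and Brans-Dicke Theories and the Refined Swampland Conjecture: Classification and Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the stable $f(R)$ and Brans-Dicke theories with a Minkowski vacuum that satisfy the refined de Sitter conjecture with constants $c,\ct$. If $\ct+\sqrt6\,c\geq4/3$, an $f(R)$ theory defined for all $R>0$ satisfies it there if and only if $f/R^{\alpha(c)}$ is non-increasing. Below this threshold one further class, with a single hilltop, appears. We show that the scalaron cannot reconcile a flat matter potential with the conjecture. On the other hand, one free massless scalar is enough to make Brans-Dicke inflation satisfy the conjecture in the whole field space, with a sub-Planckian excursion and viable single-field predictions. The energy of this scalar can be made to decay for every $\ct<1$, while for $\ct>1$ it has exponentially growing modes. In scalar-tensor theory the construction works for any inflaton potential whose only critical point is a non-degenerate Minkowski minimum.
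\end{abstract}

\section{Introduction}

Metric $f(R)$ gravity \cite{DT} and Brans-Dicke (BD) theory \cite{BD} add one scalar field to General Relativity (GR), and they include successful models of inflation such as that of Starobinsky \cite{Star}. In the Einstein frame they are ordinary theories of scalars with a potential $\VV$. One can therefore test them against the refined de Sitter conjecture \cite{Obied,GK,OPSV}, which requires that at every point of field space with $\VV>0$
\begin{equation}
|\nabla\VV|\geq c\,\VV\qquad\text{or}\qquad \min(\nabla_I\nabla_J\VV)\leq-\ct\,\VV\,. \label{conj}
\end{equation}
Here $c,\ct>0$ are expected to be of order one, and the minimum is the lowest eigenvalue of the covariant Hessian in an orthonormal frame \cite{OPSV,AR}.

Artymowski and Ben-Dayan \cite{AB} translated the first inequality into power-law bounds on $f(R)$ and on the BD potential. They combined the two inequalities for particular models, and for $f=R+c_2R^n$ they found that the two allowed regions can overlap only if $\ct+\sqrt6\,c<4/3$. They also argued that dominant matter helps to satisfy the conjecture, and that the vacuum theories leave no room for viable inflation. Further models and variants of the conjecture were examined in \cite{BCG,GMZ,YC}, and a lower bound on the matter coupling of screened dark energy was obtained in \cite{BBD}.

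Canonical single-field inflation is in conflict with \eqref{conj} \cite{GK,FSSY}. Known ways out use a curvaton \cite{FSSY} or a turning trajectory \cite{AP}. The closest to this work is Ref.~\cite{APR}, where \eqref{conj} is met through a tachyonic direction along a turning trajectory in a negatively curved field space. It is also known that the field-space connection can give a light spectator a negative effective mass squared \cite{CGPV,AKLWW}, and that this need not be an instability \cite{CGMPV}. We rely on these observations below.

In this work we treat both inequalities together, for an arbitrary function $f$ or BD potential and with matter scalars included. Section \ref{sec:gen} gives the general conditions. In section \ref{sec:class} we obtain a necessary and sufficient classification, in which the inequality found for one family in \cite{AB} turns out to be a universal and optimal threshold. In section \ref{sec:matter} we show that the help from dominant matter fails along a valley of the potential. In section \ref{sec:infl} we find the conditions for inflation, which single out the value $\ct=1$. In section \ref{sec:models} we construct models that satisfy \eqref{conj} everywhere and inflate along a geodesic, and in section \ref{sec:concl} we conclude.

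We set $8\pi G=1$, use the signature $(-+++)$ and denote derivatives by subscripts or, for functions of one variable, by primes.

\section{General conditions for the gradient and the Hessian}\label{sec:gen}

Consider a scalar-tensor theory with matter scalars $\chi^i$ that are minimally coupled in the Jordan frame,
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac12F(\phi)R-\frac12K(\phi)(\partial\phi)^2-U(\phi)-\frac12\sum_i(\partial\chi^i)^2-W(\chi)\right]. \label{action}
\end{equation}
We assume $F>0$, define $k=F_\phi/F$, and normalize $\phi$ so that $K/F+\frac32k^2=1$. In the Einstein frame, $g^E_{\mu\nu}=Fg_{\mu\nu}$, the field-space metric and the potential are
\begin{equation}
d\phi^2+\frac1F\sum_i(d\chi^i)^2\,,\qquad \VV=V+\frac{W}{F^2}\,,\qquad V=\frac{U}{F^2}\,.
\end{equation}
BD theory is the case of constant $k$,
\begin{equation}
F=e^{k\phi}\,,\qquad k=\sqrt{2/\beta}\,,\qquad\beta=2\omega_{\rm BD}+3>0\,,
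\end{equation}
and there we regard $U$ as a function of $F$. The $f(R)$ theory has $\beta=3$ and
\begin{equation}
F=f_R\,,\qquad U=\frac{Rf_R-f}{2}\,,\qquad U_F=\frac R2\,,\qquad U_{FF}=\frac1{2f_{RR}}\,. \label{dict}
\end{equation}

The non-zero Christoffel symbols are $\Gamma^\phi_{ij}=k\delta_{ij}/2F$ and $\Gamma^i_{\phi j}=-k\delta^i_j/2$. Hence $|\nabla\VV|^2=\VV_\phi^2+F^{-3}\sum_iW_i^2$, and in the orthonormal frame $(\partial_\phi,\sqrt F\,\partial_i)$ the Hessian has components
\begin{equation}
\mathcal H_{\phi\phi}=\VV_{\phi\phi}\,,\qquad
\mathcal H_{\phi i}=-\frac{3k}{2}\frac{W_i}{F^{3/2}}\,,\qquad
\mathcal H_{ij}=\frac{W_{ij}}{F}-\frac k2\,\VV_\phi\,\delta_{ij}\,. \label{hess}
\end{equation}
The last term is present even for a matter field that has no potential.

We call the matter stable if there is a point $\chi_0$ at which $W=W_i=0$ and $W_{ij}$ is non-negative. We write $m^2$ for the lowest eigenvalue of $W_{ij}$ at this point. For $V>0$ let
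\begin{equation}
y=\frac{V_\phi}{V}\,,\qquad\eta=\frac{V_{\phi\phi}}{V}=y'+y^2\,,\qquad s_V=\frac{ky}{2}\,,\qquad\mu=\frac{m^2}{FV}\geq0\,.
\end{equation}
At $\chi=\chi_0$ the Hessian is block diagonal, and \eqref{conj} reads
\begin{equation}
|y|\geq c\qquad\text{or}\qquad\eta\leq-\ct\qquad\text{or}\qquad s_V-\mu\geq\ct\,. \label{three}
\end{equation}
The third option is absent in the vacuum theory, which has no matter scalars. For free massless matter, $W\equiv0$, Eq.~\eqref{three} covers the whole field space.

\section{Classification of $f(R)$ and Brans-Dicke theories}\label{sec:class}

Let $k$ be constant. Since $\mu\geq0$, Eq.~\eqref{three} implies
\begin{equation}
\eta\leq-\ct\quad\text{whenever}\quad-c<y<c_+\,, \label{C}
\end{equation}
where $c_+=c$ in the vacuum theory and $c_+=\min(c,2\ct/k)$ in the presence of matter scalars. This condition is equivalent to the conjecture in the vacuum theory and for $W\equiv0$. It is necessary for any stable matter.

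As in \cite{AB} we require stability and a GR vacuum. More precisely, $U$ is $C^1$ on an interval $F_-<F<F_+$ containing $1$, it is $C^2$ away from $F=1$, and
\begin{equation}
U(1)=U_F(1)=0\,,\qquad U_{FF}>0\quad\text{for }F\neq1\,. \label{stable}
\end{equation}
For $f(R)$ this means $f(0)=0$, $f_R(0)=1$, $f_R>0$ and $f_{RR}>0$. We call the theory \emph{complete} if $F_+=\infty$ or if $U_F\to\infty$ as $F\to F_+$. By \eqref{dict}, every $f(R)$ defined for all $R>0$ is complete.

Differentiating $U=e^{2k\phi}V$ gives
\begin{equation}
\frac{FU_F}{U}=2+\frac yk\,,\qquad
k^2\,\frac{F^2U_{FF}}{U}=y'+(y+k)(y+2k)=\eta+3ky+2k^2\,. \label{ident}
\end{equation}
Stability is thus a lower bound on $\eta$,
\begin{equation}
\eta>-3ky-2k^2\,, \label{lower}
\end{equation}
whereas \eqref{C} is an upper bound.

\subsection{The $F<1$ case}

Here $U>0$ and $U_F<0$, so $y<-2k$, and \eqref{lower} gives $\eta>4k^2$. Therefore \eqref{C} holds if and only if $y\leq-c$. This is automatic for $c\leq2k$, which in $f(R)$ theory means $c\leq\sqrt{8/3}$.

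\subsection{The $F>1$ case}

Convexity gives $0<U<(F-1)U_F$, that is
\begin{equation}
y>-k+\frac{k}{F-1}\,. \label{ymin}
\end{equation}
In particular $y\to+\infty$ as $\phi\to0^+$. Assume \eqref{C}, and let $S$ be the open set of $\phi>0$ on which $-c<y<c_+$. If $S$ is empty, then $y\geq c_+$ everywhere by continuity.

Suppose that $S$ is not empty. On $S$ we have $y'\leq-\ct-y^2<0$, so $y$ can cross the strip only downwards. Every component of $S$ therefore begins with $y=c_+$, and it ends either with $y=-c$ or at the boundary of field space. A second component would require an upward crossing. Hence $S$ is a single interval $(\phi_1,\phi_2)$, with $y\geq c_+$ before it and $y\leq-c$ after it.

Comparing \eqref{C} with \eqref{lower}, we find on $S$
\begin{equation}
y>-c_*\,,\qquad c_*\equiv\frac{2k^2-\ct}{3k}\,. \label{cstar}
\end{equation}
In particular $S$ is empty if $c_*\leq-c_+$. Otherwise, integrating $y'\leq-\ct-y^2$ gives
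\begin{equation}
\phi_2-\phi_1\leq\ell\equiv\frac1{\sqrt{\ct}}\left(\arctan\frac{c_+}{\sqrt{\ct}}+\arctan\frac{c_*}{\sqrt{\ct}}\right). \label{ell}
\end{equation}
Since $y$ is bounded on the finite interval $S$, so are $U$ and $U_F=(2+y/k)U/F$. In a complete theory $\phi_2$ is therefore an interior point. There are now two regimes.

\begin{itemize}
\item[{\bf a)}] $\ct+3kc\geq2k^2$, i.e.\ $c\geq c_*$. At an interior endpoint we would have $y=-c$ and, by continuity, $\eta\leq-\ct$. However, \eqref{lower} gives $\eta>3kc-2k^2\geq-\ct$ at that point. Thus $S$ is empty in a complete theory. In an incomplete one, $y\geq c_+$ can fail only within the distance $\ell$ from the boundary.

\item[{\bf b)}] $\ct+3kc<2k^2$, i.e.\ $c<c_*$. Complete theories with non-empty $S$ now exist. Note that $c<2k/3$, and choose $y_\infty\in(-k,-c)$. Take a smooth function $g>0$ on $(y_\infty,\infty)$ that vanishes linearly at $y_\infty$, equals $ky+y^2/2$ for large $y$, and obeys
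\begin{equation}
g<(y+k)(y+2k)\quad\text{everywhere},\qquad g\geq\ct+y^2\quad\text{on }[-c,c_+]\,. \label{g}
\end{equation}
These requirements are compatible, because $(y+k)(y+2k)-\ct-y^2=3k(y+c_*)>0$ on $[-c,c_+]$. Define $y(\phi)$ for all $\phi>0$ by $\phi=\int_y^\infty d\bar y/g(\bar y)$, so that $y'=-g(y)$. By \eqref{ident}, the two inequalities \eqref{g} are stability and \eqref{C}. For small $\phi$ one finds $y=2k/(F-1)$, so $U\propto(F-1)^2$, and we use the same expression for $F<1$. Finally, $y\to y_\infty>-k$ gives $U_F\to\infty$, so for $\beta=3$ the resulting $f(R)$ is defined for all $R>0$.
\end{itemize}

The width $\ell$ in case a) is optimal. When $c_*>-c_+$, it is attained by the same construction with $g=\ct+y^2$ on $(-c_*,c_+]$, if the theory is ended where $y$ reaches $-c_*$.

In a complete theory with non-empty $S$ we have $-k<y\leq-c$ beyond $\phi_2$. Then $U_F$ is bounded on bounded intervals, and so $F_+=\infty$. We have obtained the following classification, whose ``if'' part is immediate.

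\medskip
\emph{A complete theory obeying \eqref{stable} satisfies \eqref{C} if and only if $y\leq-c$ for $F<1$ and, for $F>1$, it is of one of two types:}
\begin{itemize}
\item[I)] \emph{$y\geq c_+$ everywhere;}
\item[II)] \emph{$y\geq c_+$ on $(0,\phi_1]$, $\eta\leq-\ct$ on $[\phi_1,\phi_2]$ and $y\leq-c$ on $[\phi_2,\infty)$, so that $V$ has exactly one hilltop.}
\end{itemize}
\emph{Theories of type II exist if and only if $\ct+3kc<2k^2$, or equivalently}
\begin{equation}
\beta<\frac{32}{\left(3c+\sqrt{9c^2+8\ct}\right)^2}\,. \label{betamax}
\end{equation}

For $c=\ct=1$ this is $\beta<0.63$. The threshold does not involve $c_+$, so no stable matter can relax it.

\subsection{The allowed forms of $f(R)$}

For $R>0$ one has $f>0$ and $FU_F/U=Rf_R/(Rf_R-f)$. Using \eqref{ident} with $k=\sqrt{2/3}$,
\begin{align}
y\geq c_+\ &\Longleftrightarrow\ \left(f/R^{\alpha}\right)_R\leq0\,,&\alpha&=\frac{2k+c_+}{k+c_+}\,,\\
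y\leq-c\ &\Longleftrightarrow\ \left(f/R^{\gamma}\right)_R\geq0\,,&\gamma&=\frac{2k-c}{k-c}\quad(c<k)\,.
\end{align}
For $c_+=c$ these are the exponents of \cite{AB}, where they were derived from the first inequality in \eqref{conj} alone.

If $\ct+\sqrt6\,c\geq4/3$, the second inequality adds nothing in the vacuum theory: a stable $f(R)$ satisfies the refined conjecture for all $R>0$ if and only if $f/R^\alpha$ is non-increasing. For $c=\ct=1$ we have $\alpha\simeq1.45$. This excludes, in particular, every polynomial $f$ of degree two or higher. A hilltop can then occur only in an incomplete theory, which must end within $\Delta\phi=\arctan c_*\simeq0.14$ beyond it.

\section{The non-vacuum case}\label{sec:matter}

It was proposed in \cite{AB} that the scalaron supplies the steep direction when a matter field with a flat potential dominates. Indeed $|\VV_\phi|/\VV=2k$ at $F=1$ for any $W>0$. However, the conjecture must also hold at other values of $F$. Let us write
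\begin{equation}
\VV_\phi=\frac{k}{F^2}\,(T-2W)\,,\qquad T(F)=FU_F-2U\,,\qquad W_c=\frac12\sup_{F>1}T\,.
\end{equation}
By \eqref{ident} and \eqref{ymin}, $W_c>0$. In a complete theory of type I we have $T\geq c_+FU_F/(2k+c_+)\to\infty$, so $W_c=\infty$.

Fix any $\chi$ with $0<W<W_c$. Then $\VV_\phi<0$ at $F=1$ and $\VV_\phi>0$ at some larger $F$. In between, $\VV$ has a local minimum in the $\phi$ direction, where $\VV_\phi=0$ and $\VV_{\phi\phi}\geq0$. At this point define
\begin{equation}
\lambda=\frac{\sqrt F}{W}\Big(\sum_iW_i^2\Big)^{1/2},\qquad\eta_W=\frac FW\min(W_{ij})\,,\qquad\theta=\frac{W}{U+W}<1\,.
\end{equation}
The first two are the slope and curvature of $W$ in units of the effective Planck mass $\sqrt F$.

The gradient is $|\nabla\VV|/\VV=\theta\lambda$. By \eqref{hess}, the block diagonal part of $\mathcal H/\VV$ is bounded below by $\min(0,\theta\eta_W)$, and the off-diagonal part has norm $\frac32k\theta\lambda$. The conjecture therefore requires
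\begin{equation}
\lambda>c\qquad\text{or}\qquad\frac{3k}{2}\,\lambda+\max(0,-\eta_W)>\ct\,. \label{inherit}
\end{equation}

In $f(R)$ theory $3k/2\simeq1.22$, so the matter potential must itself be steep or tachyonic at order one. If $\ct+\sqrt6\,c\geq4/3$, a complete theory with stable matter has to be of type I, and \eqref{inherit} then applies at every $W>0$. For any $k$, a local minimum of $W$ with $0<W<W_c$ violates the conjecture for all $c,\ct$.

The same happens for the fluid potential $V+\rho^\star F^{-(1-3w)/2}$ of \cite{AB}, with $\rho^\star>0$ and $w<1/3$. Its slope is negative at $F=1$, and in a complete theory of type I it is positive near $F_+$. It therefore has a positive local minimum, however large $\rho^\star$ is.

\section{Conditions for inflation}\label{sec:infl}

Let $\phi$ drive inflation, with stable matter at rest at $\chi_0$. For a flat FLRW metric in the Einstein frame, with $N=\log a$ and $\epsilon=-H_N/H=\phi_N^2/2$, the equations are
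\begin{equation}
V=(3-\epsilon)H^2\,,\qquad\phi_{NN}=-(3-\epsilon)(\phi_N+y)\,. \label{bg}
\end{equation}
Define $s=-F_N/2F=-k\phi_N/2$. In BD theory \eqref{bg} gives exactly
\begin{equation}
\epsilon=\beta s^2\,,\qquad s_N=(3-\epsilon)(s_V-s)\,. \label{seq}
\end{equation}

The action has no term linear in $\delta\chi=\chi-\chi_0$, so $\delta\chi$ decouples from $\delta\phi$ and from the metric at linear order. The curvature and tensor spectra are thus those of the single-field model $V(\phi)$. To leading order in slow roll, $r=8y^2$ and $n_s-1=2\eta-3y^2$.

The first two options in \eqref{three} give $r\geq8c^2$ and $1-n_s\geq2\ct$, respectively. For $c\geq0.07$ and $\ct\geq0.03$ they are excluded by $r<0.036$ \cite{BK} and $n_s=0.9649\pm0.0042$ \cite{Planck}. The third option is then required, and it gives
\begin{equation}
r=16\beta s_V^2\geq16\beta\,\ct^{\,2}\,,\qquad\text{so that}\qquad\beta<\frac{2.3\times10^{-3}}{\ct^{\,2}}\,. \label{rbound}
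\end{equation}
This rules out slow-roll inflation driven by the $f(R)$ scalaron for any stable matter, but it allows BD theories with small $\beta$.

It remains to decide whether the negative eigenvalue is harmful. A real mode of the lightest matter field, with comoving momentum $q$, obeys
\begin{equation}
\delta\chi_{NN}+(3-\epsilon+2s)\,\delta\chi_N+\left[\frac{q^2}{a^2H^2}+(3-\epsilon)\mu\right]\delta\chi=0\,. \label{mode}
\end{equation}
Its kinetic and gradient energy densities are $E_K=H^2\delta\chi_N^2/2F$ and $E_G=q^2\delta\chi^2/2Fa^2$. We make no slow-roll approximation in the two cases below.

\subsection{The $\ct<1$ case}

Take $m=0$, and let $E=E_K+E_G$ and $\Omega=E/3H^2$. For any $F(\phi)$, Eq.~\eqref{mode} gives
\begin{align}
E_N&=-2(3+s)E_K-2(1-s)E_G\,, \label{energy}\\
3H^2\,\Omega_N&=-2(3+s-\epsilon)E_K-2(1-s-\epsilon)E_G\,.
\end{align}
Hence, for every wavelength,
\begin{equation}
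s\geq0\,,\quad s+\epsilon\leq1-\delta\qquad\Longrightarrow\qquad\Omega(N)\leq\Omega(N_0)\,e^{-2\delta(N-N_0)}\,. \label{decay}
\end{equation}
In slow roll $s\simeq s_V$. The conjecture and the decay \eqref{decay} are therefore compatible in the window $\ct\leq s_V<1$, which in BD theory is
\begin{equation}
16\beta\,\ct^{\,2}\leq r<16\beta\,. \label{window}
\end{equation}
In section \ref{sec:models} we realize this window for every $\ct<1$.

\subsection{The $\ct>1$ case}

Consider a BD theory with any stable matter that satisfies the conjecture, and any stage of inflation ($\epsilon<1$) on which $|y|<c$ and $\eta>-\ct$. By \eqref{three}, $s_V-\mu\geq\ct$ throughout this stage.

Fix $c'$ with $1<c'<\ct$. Eq.~\eqref{seq} gives $(s-\ct)_N\geq-(3-\epsilon)(s-\ct)$, so any initial deficit of $s$ below $\ct$ decays at least like $e^{-2N}$. Let $N_0$ be a time after this transient, so that $s\geq c'$ from $N_0$ on. Take any mode with $q^2\leq2(\ct-c')a^2H^2$ and $\delta\chi_N=0$ at $N_0$. The bound on $q$ persists, since $aH$ increases.

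Put $Q=\delta\chi/\sqrt F$ and $u=Q_N/Q$, so that $u(N_0)=s(N_0)\geq c'$. From \eqref{seq} and \eqref{mode},
\begin{equation}
u_N=s^2-u^2+(3-\epsilon)(s_V-\mu-u)-\frac{q^2}{a^2H^2}\,.
\end{equation}
We now use $s\geq c'$ and $(3-\epsilon)(s_V-\mu-c')\geq2(\ct-c')\geq q^2/a^2H^2$ to obtain
\begin{equation}
(u-c')_N\geq-(u+c'+3-\epsilon)(u-c')\,.
\end{equation}
It follows that $u\geq c'$ as long as $Q\neq0$. Then $|Q|$ increases, so this holds for the rest of the stage. Since $E_G=q^2Q^2/2a^2$ and $H$ does not increase,
\begin{equation}
\frac{E_G}{3H^2}\geq\left.\frac{E_G}{3H^2}\right|_{N_0}e^{2(c'-1)(N-N_0)}\,. \label{growth}
\end{equation}

\emph{For $\ct>1$, every such stage of BD inflation amplifies the energy of long-wavelength matter modes exponentially, whatever the potential, $\beta$ and the matter masses.} A value of $\ct$ slightly above one may still be tolerable for a finite number of e-folds, because the initial energy is small.

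The critical rate $s=1$ has a familiar meaning. For constant $s$ and $\epsilon\to0$, the Jordan frame scale factor grows with Jordan frame time as $t^{(1+s)/s}$. The power $t^2$ is where the infrared divergence of the stress tensor found by Ford and Parker sets in \cite{FP}.

\section{Analysis of particular models}\label{sec:models}

In this section the matter consists of one free massless scalar, so that \eqref{three} with $\mu=0$ is the full conjecture.

\subsection{A Brans-Dicke model}

Let $\sigma(z)$ be a smooth function with $\ct\leq\sigma\leq\sigma_+$, and let $\beta$ be so small that $\beta(5\sigma_++\sup|\sigma'|)<2$ and $2k\geq c$. On $0<F<\infty$ define
\begin{equation}
U=V_0\,(F-1)^2\,h\,,\qquad h=\exp\left(\beta\int_0^z\sigma(\bar z)\,d\bar z\right),\qquad z=\log(1+F)\,. \label{model}
\end{equation}
With $\tau=(F-1)/(F+1)\in(-1,1)$ one finds
\begin{equation}
\frac{U_{FF}}{V_0h}=2+4\beta\sigma\tau+\beta\tau^2\left(\beta\sigma^2-\sigma+\sigma'\right)\geq2-\beta\left(5\sigma+|\sigma'|\right)>0\,,
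\end{equation}
so \eqref{stable} holds. For $F<1$ we have $y<-2k\leq-c$. For $F>1$, using $\beta\sigma<2$,
\begin{equation}
s_V=\frac{\sigma F}{1+F}+\frac{2}{\beta(F-1)}\,,\qquad \sigma<s_V<\sigma+\frac{2}{\beta(F-1)}\,. \label{sV}
\end{equation}
Thus \emph{the model \eqref{model} satisfies the refined conjecture at every point of its field space.}

For any $\ct<1$ we may choose $\sigma_+<1$. Let $s_+=(1+\sigma_+)/2$ and $F_1=1+4/[\beta(1-\sigma_+)]$. For $F\geq F_1$ we have $\ct<s_V<s_+$. By \eqref{seq}, the interval $\ct\leq s\leq s_+$ is then preserved by the evolution, and other inflating solutions approach it exponentially. In this interval $\epsilon<\beta$, so \eqref{decay} applies with $\delta>0$ once $\beta<1-s_+$.

Any given number $N$ of e-folds in this region fits within the distance $(\log F_1+2N)/k$ from the vacuum, which tends to zero as $\beta\to0$. For constant $\sigma=\ct$ and large $F$ the bound \eqref{rbound} is saturated.

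A red tilt is obtained from a varying $\sigma$. For example, take
\begin{equation}
\sigma=0.83-0.15\,\tanh\frac{z-115}{20}\,,\qquad\beta=10^{-4}\,.
\end{equation}
Then $0.68<\sigma<0.98$ and $k\simeq141$, and the conjecture holds with $\ct=2/3$ and any $c\leq280$. For $\log F\geq15$ we have $s_V<0.99$, so the solutions with $0.68\leq s\leq0.99$ obey \eqref{decay} with $\delta=0.009$. They take more than $100/1.98>50$ e-folds to go from $\log F=115$ to $\log F=15$. The slow-roll value is about $52$.

We place the pivot scale at $\log F=115$. There $s_V=\sigma$ and $y'=2\sigma'$ up to exponentially small terms, and to leading order in slow roll
\begin{equation}
n_s=1+4\sigma'-2\beta\sigma^2\simeq0.970\,,\qquad r=16\beta\sigma^2\simeq1.1\times10^{-3}\,,\qquad\Delta\phi=\frac{115}{k}\simeq0.81\,.
\end{equation}
The running is negligible at the pivot, and $V_0$ is fixed by the amplitude $A_s$, which gives $H^2=\pi^2A_sr/2\simeq10^{-11}$. The values of $n_s$ and $r$ agree with \cite{BK,Planck}, and the distance criterion $\Delta\phi\lesssim1$ used in \cite{AB} is met. In the vacuum $\phi$ has a mass of about $\sqrt6\,kH$, so it mediates no long-range force.

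Below $\log F=15$ the field speeds up, $s$ exceeds one and inflation ends. Eq.~\eqref{energy} shows that $FE$ is non-increasing for $s\geq0$. The energy of any mode therefore grows by at most $e^{15}\simeq3\times10^6$ before $F$ first reaches $1$. Vacuum fluctuations leave the horizon with $\Omega$ of order $H^2$ or less, so we estimate that they remain subdominant. We have not computed their backreaction.

\subsection{The scalar-tensor generalization}

If $k$ may vary, the inflaton potential can be prescribed. Let $V(\phi)$ be any smooth function with $V(0)=V_\phi(0)=0$, $V_{\phi\phi}(0)>0$ and no other critical point. For a constant $\sigma\geq\ct$, take in \eqref{action}
\begin{equation}
F=\exp\left(2\sigma\int_0^\phi\frac{V}{V_\phi}\,d\bar\phi\right),\qquad K=F\left(1-\frac32k^2\right),\qquad U=F^2V\,. \label{general}
\end{equation}
The form of $F$ is borrowed from the gauge kinetic function of anisotropic inflation \cite{WKS}. It is smooth at the vacuum, where $V/V_\phi\simeq\phi/2$. Since $k=2\sigma V/V_\phi$, Eq.~\eqref{hess} gives
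\begin{equation}
\mathcal H_{\chi\chi}=-\sigma V
\end{equation}
identically. Therefore \emph{every such single-field model is the $\chi=\text{const}$ sector of a scalar-tensor theory that satisfies the refined conjecture everywhere, for any $c$, and has the same curvature and tensor spectra.} It also satisfies the variant proposed in \cite{AR}, namely $(|\nabla V|/V)^n-A\min(\mathcal H)/V\geq1-A$, whenever $A\geq1/(1+\sigma)$.

To check the behaviour of $\chi$ for $\phi>0$, write $s=\sigma\xi$ with $\xi=-\phi_N/y$. From \eqref{bg},
\begin{equation}
\xi_N=(3-\epsilon)(1-\xi)+y'\xi^2\,.
\end{equation}
In slow roll $\xi\simeq1$. If $\log V$ is concave, i.e.\ $y'\leq0$, the interval $0\leq\xi\leq1$ is preserved exactly, and so $0\leq s\leq\sigma$. For $\sigma<1$ the energy \eqref{energy} of every mode then decreases during the whole descent to the vacuum, and its fraction $\Omega$ decreases as long as $\epsilon<1-\sigma$.

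For example, $V=V_0(1-e^{-\nu\phi})^2$ has $y'<0$ and
\begin{equation}
\log F=\frac{\sigma}{\nu^2}\left(e^{\nu\phi}-1-\nu\phi\right).
\end{equation}
It retains the predictions $n_s\simeq1-2/N$ and $r\simeq8/\nu^2N^2$ \cite{KLR}. The value $\nu=\sqrt{2/3}$ gives the Starobinsky potential, while $\nu\geq10$ gives $\Delta\phi<1$ for $N=55$.

In both constructions the Hubble rate lies far below the scale $1/k$ of the kinetic coupling. Indeed $A_s=H^2/4\pi^2y^2$ implies $kH=4\pi s_V\sqrt{A_s}<10^{-3}$ at the pivot.

\section{Conclusions}\label{sec:concl}

We have found all complete, stable $f(R)$ and BD theories with a GR vacuum that satisfy the refined de Sitter conjecture, either without matter or with free massless scalars. Their potential is monotonic and steep for $F>1$, or it has a single hilltop. The second class exists exactly when $\ct+3kc<2k^2$, and no stable matter changes this. For $f(R)$ with $\ct+\sqrt6\,c\geq4/3$, the conjecture at $R>0$ reduces to the monotonicity of $f/R^\alpha$. The $f(R)$ scalaron also cannot rescue a flat matter potential, because of \eqref{inherit}.

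The negative conclusion of \cite{AB} about inflation thus extends to $f(R)$ theory with matter scalars, but not to BD theory. For small $\beta$, one free scalar makes the conjecture hold everywhere while the inflaton follows a geodesic with viable predictions. The threshold is $\ct=1$. Below it there are models in which all linear matter modes lose energy during slow roll, and $r$ lies in the window \eqref{window}. Above it, some modes always gain energy. In general scalar-tensor theory, the conjecture with $\ct<1$ does not restrict the slope or the curvature of the inflaton potential.

These are statements about the inequalities \eqref{conj} and about linear perturbations. We have not studied dark energy or reheating, and any additional matter potential must pass the test \eqref{inherit}. Nor do we claim an embedding in quantum gravity. Although $\Delta\phi<1$, the function $F$ is exponentially large during inflation, so a tower of states with fixed Jordan frame masses would become light. If such models are to be excluded from the landscape, the reason must come from a criterion other than \eqref{conj}.

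\end{document}
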